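\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Nash flows over time: the order type of the phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2011, Koch and Skutella showed how to build the equilibrium of a fluid queueing network with constant inflow one linear phase at a time. The phases may accumulate, and then the construction has to be continued transfinitely. We determine how long this transfinite construction can be. For every $k$ we give an acyclic network with $5k+2$ nodes whose phases have order type at least $\omega^k$, and we show that this persists under all small perturbations of the capacities and transit times. Thus an equilibrium can have infinitely many accumulation points of phases, nested to any finite depth, even for generic data. Conversely, we show that the order type is less than $\omega^{n-1}$ for every network with $n$ nodes. Hence the supremum over all networks is exactly $\omega^\omega$.
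\end{abstract}

\maketitle

\section{Introduction}

The fluid queueing model, which goes back to Vickrey \cite{Vic}, is a standard model of dynamic congestion in transportation science and algorithmic game theory. Flow enters a directed graph at a source $s$ at a constant rate and travels to a sink $t$. Each arc has a transit time and a capacity, and flow in excess of the capacity waits in a queue. In a \emph{Nash flow over time}, every particle takes a quickest route. Such an equilibrium is described by its \emph{labels}: $\ell_v(\theta)$ is the earliest time at which a particle leaving $s$ at time $\theta$ can reach the node $v$.

Koch and Skutella \cite{KS} showed that the derivative of $\ell$ solves a static flow problem. Integrating it extends the equilibrium by one \emph{phase}, that is, one maximal interval on which $\ell$ is affine. Cominetti, Correa and Larr\'e \cite{CCL} proved that this step is always possible. They obtained an equilibrium by iterating it and passing to the limit whenever the phases accumulate. Later, Olver, Sering and Vargas Koch \cite{OSV} proved that the labels are unique and that there is always a last phase. The phases of a network $\NN$ therefore form a well-ordered set. We denote its order type by $\Pi(\NN)$.

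Cominetti, Correa and Olver \cite{CCO} found networks with exponentially many phases and conjectured that $\Pi(\NN)$ is always finite. The question is also raised in \cite{CCL,OSV}. For the related instantaneous dynamic equilibria, Graf and Harks \cite{GH} proved finiteness on bounded horizons. For Nash flows, Zeno behavior, meaning infinitely many phases in finite time, was recently announced by Mocq, Olver and Yang \cite{MOY}.\footnote{We have not had access to this manuscript. We make no claim of novelty for the existence of a network with infinitely many phases.}

One accumulation point would not be a serious obstacle to the method of \cite{KS,CCL}. Suppose that there were always finitely many such points, or that they disappeared for generic data. Then finitely many passages to the limit, or a small perturbation, would repair the method. The object of this paper is the general question of how large $\Pi(\NN)$ can be. The answer rules out both repairs.

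\subsection{Nested accumulation of phases}

Our main result is that accumulation points can themselves accumulate, to any finite depth, and that they do so in a structurally stable way.

\begin{theorem}\label{thm:lower}
For every $k\geq 1$ there is an acyclic network $\NN_k$ with $5k+2$ nodes, $13k+2$ arcs, rational data and constant inflow such that $\Pi(\NN_k)\geq\omega^k$. Moreover, $\Pi(\NN)\geq \omega^k$ for every network $\NN$ obtained from $\NN_k$ by a sufficiently small change of the capacities and transit times.
\end{theorem}

The network starts empty. It contains a chain of $k$ oscillators. Each one performs infinitely many laps in finite time, and in every lap it winds up the next oscillator and lets it run down completely.

\subsection{An upper bound by forests}

In the other direction, we bound the depth of an accumulation point by the size of a forest in the network.

\begin{theorem}\label{thm:upper}
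Every network $\NN$ with $n$ nodes and constant inflow satisfies $\Pi(\NN)<\omega^{n-1}$.
\end{theorem}

Together, the two theorems give the following.

\begin{corollary}\label{cor:main}
The supremum of $\Pi(\NN)$ over networks with at most $n$ nodes lies between $\omega^{\lfloor (n-2)/5\rfloor}$ and $\omega^{n-1}$. An ordinal is the order type of an initial segment of the phases of some network if and only if it is less than $\omega^\omega$.
\end{corollary}

Spirals that collapse in finite time are classical in the theory of discontinuous differential equations \cite{Fil}. The idea of nesting such spirals, and the relation between the depth of nesting and the dimension, appear in work of Asarin and Maler \cite{AM} and of Bournez \cite{Bou} on general systems with piecewise constant derivatives. In that setting the velocity in each region can be prescribed freely. Here all velocities are determined by a single list of capacities, and our task is to produce the nesting under this constraint.

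\subsubsection*{Outline}
Section~\ref{sec:background} recalls the model and the known results that we use. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. In Section~\ref{sec:cascade} we analyze an abstract cascade of oscillators. In Section~\ref{sec:network} we realize it in a network and prove Theorem~\ref{thm:lower}. Section~\ref{sec:final} contains final remarks.

\section{Background and preliminaries}\label{sec:background}

\subsection{Equilibria and thin flows}

A \emph{network} is a directed graph $(V,E)$ with a source $s$, a sink $t\neq s$, capacities $\nu_e>0$, transit times $\tau_e\geq0$ and an inflow rate $u>0$. As in \cite{OSV}, every node can be reached from $s$ and can reach $t$, and no directed cycle has total transit time $0$. The network is empty at time $0$, so $\ell_v(0)$ is the $\tau$-distance from $s$ to $v$.

The \emph{gap} of an arc $e=(v,w)$ is
\[
\gamma_e(\theta):=\ell_w(\theta)-\ell_v(\theta)-\tau_e .
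\]
In an equilibrium, $e$ lies on a quickest route to $w$ exactly when $\gamma_e\geq 0$, and it has a queue exactly when $\gamma_e>0$.

\begin{definition}[\cite{KS,CCL}]\label{def:thin}
A \emph{normalized thin flow} at time $\theta$ is a pair $(x,\lambda)$ with the following properties. The vector $x$ is a static $s$--$t$ flow of value $u$ supported on the arcs with $\gamma_e(\theta)\geq0$. For such an arc $e=(v,w)$ put
\[
\rho_e:=\begin{cases} x_e/\nu_e & \text{if }\gamma_e(\theta)>0,\\ \max\{\lambda_v,\,x_e/\nu_e\} & \text{if }\gamma_e(\theta)=0.\end{cases}
\]
Then $\lambda_s=1$, and for $w\neq s$ the number $\lambda_w$ is the minimum of $\rho_e$ over these arcs entering $w$. Finally, $\lambda_w=\rho_e$ whenever $e=(v,w)$ has $x_e>0$.
\end{definition}

The next theorem collects all that we use about equilibria.

\begin{theorem}[\cite{KS,CCL,OSV}]\label{thm:known}
Every network has an equilibrium. Its labels $\ell\colon[0,\infty)\to\RR^V$ are unique and Lipschitz, and they have the following properties.
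\begin{itemize}
\item[(i)] At every time $\theta$ there is a normalized thin flow $(x,\lambda)$, and $\lambda$ is unique.
\item[(ii)] We have $\ell(\theta+\xi)=\ell(\theta)+\xi\lambda$ for $\xi\geq0$, up to the first moment at which a gap that is nonzero at time $\theta$ becomes zero.
\item[(iii)] The function $\ell$ is affine on $[T,\infty)$ for some $T$.
\item[(iv)] The labels depend continuously on the capacities and transit times, uniformly on bounded time intervals.
\end{itemize}
\end{theorem}

Existence and part (i) are from \cite{CCL}. Uniqueness of $\ell$ and parts (iii) and (iv) are from \cite{OSV}. Part (ii) is the extension step of \cite{KS,CCL} combined with uniqueness.

Throughout, a dot denotes the right derivative, so $\dot\gamma_e=\lambda_w-\lambda_v$. We write $(p,q)\succ0$ if $p>0$, or if $p=0$ and $q>0$. We write $(p,q)\prec0$ if $(-p,-q)\succ0$.

\begin{lemma}\label{lem:sign}
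For every normalized thin flow and every arc $e=(v,w)$ with $w\neq s$ we have $0\leq x_e\leq\nu_e\lambda_w$. If $(\gamma_e,\dot\gamma_e)\succ0$ then $x_e=\nu_e\lambda_w$, and if $(\gamma_e,\dot\gamma_e)\prec0$ then $x_e=0$.
\end{lemma}

\begin{proof}
All $\lambda_w$ are nonnegative, and $x_e>0$ implies $\lambda_w=\rho_e\geq x_e/\nu_e$. This gives the bounds. If $\gamma_e>0$, or if $\gamma_e=0$ and $\lambda_w>\lambda_v$, then $\lambda_w\leq\rho_e$ forces $\lambda_w\leq x_e/\nu_e$. If $\gamma_e<0$ then $x_e=0$ by definition. If $\gamma_e=0$ and $\lambda_w<\lambda_v$, then $\lambda_w<\rho_e$, so again $x_e=0$.
\end{proof}

\subsection{Breakpoints and their rank}\label{sec:rank}

\begin{definition}
A time $\theta>0$ is a \emph{breakpoint} of a function if the function is not affine on any neighborhood of $\theta$. Every breakpoint has \emph{rank} at least $0$. A breakpoint has rank at least $j+1$ if it is the limit of a strictly increasing sequence of breakpoints of rank at least $j$.
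\end{definition}

Let $\BB$ consist of $0$ and the breakpoints of $\ell$. By Theorem~\ref{thm:known}(ii) and (iii), the set $\BB$ is compact and well-ordered, and its elements are the starting times of the phases. Thus $\Pi(\NN)$ is the order type of $\BB$, and it is a successor ordinal. Since $\BB$ is closed, its element with ordinal index $\beta>0$ has rank at least $j$ exactly when $\beta=\omega^j\beta'$ for some ordinal $\beta'$. Hence, for $j\geq1$,
\begin{equation}\label{eq:rank}
\Pi(\NN)\geq\omega^j \quad\Longleftrightarrow\quad \ell \text{ has a breakpoint of rank at least } j.
\end{equation}

\section{Breakpoints and forests}\label{sec:upper}

Let $Z(\theta):=\{e\in E \mid \gamma_e(\theta)=0\}$. Let $\varphi(\theta)$ be the largest number of arcs of a forest contained in $Z(\theta)$, where directions are ignored.

\begin{lemma}\label{lem:forest}
If $\theta^*$ is a breakpoint of $\ell$, then $\varphi(\theta)<\varphi(\theta^*)$ for all $\theta<\theta^*$ sufficiently close to $\theta^*$.
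\end{lemma}

\begin{proof}
Choose an open interval $U\ni\theta^*$ on which no gap outside $Z(\theta^*)$ vanishes. Let $\theta\in U$ with $\theta<\theta^*$. Then $Z(\theta)\subseteq Z(\theta^*)$.

Suppose that $\varphi(\theta)=\varphi(\theta^*)$. Then $(V,Z(\theta))$ and $(V,Z(\theta^*))$ have the same connected components. The vector $\ell(\theta^*)-\ell(\theta)$ takes equal values at the two ends of each arc of $Z(\theta)$, so it is constant on these components. Thus every arc of $Z(\theta^*)$ has the same gap at both times, and $Z(\theta)=Z(\theta^*)$.

It follows that the gaps which are nonzero at $\theta$ stay nonzero throughout $U$. By Theorem~\ref{thm:known}(ii), $\ell$ is affine on $U\cap[\theta,\infty)$. This is a neighborhood of $\theta^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:forest}, every breakpoint has $\varphi\geq1$. By the same lemma and induction on $j$, a breakpoint of rank at least $j$ has $\varphi\geq j+1$. Since $\varphi\leq n-1$, no breakpoint has rank at least $n-1$. The result follows from \eqref{eq:rank}.
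\end{proof}

\section{A cascade of oscillators}\label{sec:cascade}

Fix $k\geq1$, let $|\cdot|$ denote the Euclidean norm, and put
\[
R:=\begin{pmatrix}1&1&1\\-1&1&1\\-1&-1&1\end{pmatrix},\qquad
\alpha:=(8,8,10),\qquad Y:=\prod_{p=1}^3[0,\alpha_p],\qquad \eta_j:=100^{-j}.
\]
The matrix $R-I$ is skew-symmetric with eigenvalues $0$ and $\pm i\sqrt3$. Hence $z\cdot Rz=|z|^2$ and $|Rz|\leq2|z|$ for all $z\in\RR^3$.

We say that $y\in Y$ is \emph{compatible} with $(g,v)\in\RR^3\times\RR^3$ if $y_p=\alpha_p$ whenever $(g_p,v_p)\succ0$, and $y_p=0$ whenever $(g_p,v_p)\prec0$.

\begin{definition}\label{def:cascade}
A \emph{$\delta$-cascade} on a time interval consists of Lipschitz functions $g^1,\dots,g^k$ with values in $\RR^3$ and functions $y^1,\dots,y^k$ with values in $Y$. We require that each $g^j$ is affine on some interval to the right of every time. We also require that at every time $y^j$ is compatible with $(g^j,\dot g^j)$ and
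\begin{equation}\label{eq:cascade}
\bigl|\,\dot g^j-(a_j,2,-3)+Ry^j\,\bigr|\leq\delta,
\end{equation}
where
\[
a_1:=17,\qquad a_j:=3-\eta_j+\frac{14+\eta_j}{10}\,y^{j-1}_3\quad\text{for } j\geq2.
\]
We call $g^j$ the $j$th \emph{oscillator} and $a_j$ its \emph{input}.
\end{definition}

For $j\geq2$ the input ranges from $3-\eta_j$, when $y_3^{j-1}=0$, to $17$, when $y_3^{j-1}=10$. In this section $\delta\leq\eta_k/10$, and $\delta$ is also smaller than an absolute constant fixed in Lemma~\ref{lem:lap}.

We use the following principle repeatedly. Since $g^j$ is continuous and locally affine to the right, it cannot leave a coordinate subspace as long as $\dot g^j$ lies in that subspace whenever $g^j$ does.

\begin{lemma}\label{lem:compare}
Fix a time and an index $j$. Let $\hat y\in Y$ and $\hat v:=(a_j,2,-3)-R\hat y$, and suppose that $\hat y$ is compatible with $(g^j,\hat v)$. Then $|y^j-\hat y|\leq\delta$ and $|\dot g^j-\hat v|\leq3\delta$. If moreover $\delta<\hat y_p<\alpha_p-\delta$, then $\dot g^j_p=0$.
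\end{lemma}

\begin{proof}
We drop the index $j$. If $g_p\neq0$ then $y_p=\hat y_p$. If $g_p=0$ and $y_p>\hat y_p$, then $y_p>0$ and $\hat y_p<\alpha_p$, so $\dot g_p\geq0\geq\hat v_p$. The case $y_p<\hat y_p$ is symmetric. Together with \eqref{eq:cascade}, this gives
\[
0\leq(y-\hat y)\cdot(\dot g-\hat v)\leq-|y-\hat y|^2+\delta\,|y-\hat y|.
\]
Hence $|y-\hat y|\leq\delta$ and $|\dot g-\hat v|\leq 2\delta+\delta$. In the last case $0<y_p<\alpha_p$, and compatibility gives $\dot g_p=0$.
\end{proof}

\subsection{Resting and winding}

An oscillator at the origin stays there if its input is sufficiently above $3$. At the lowest input it is slowly wound up along a ray. Both behaviors propagate down the cascade.

\begin{lemma}\label{lem:regimes}
The following hold at every time, where the assertions on $a_{j+1}$ are void for $j=k$.
\begin{itemize}
\item[(i)] Suppose that $g^j=0$ and $a_j\geq3+2^{-j}$. Then $\dot g^j=0$, $\;|y^j_3-(a_j-3)/2|\leq\delta$, and $a_{j+1}\geq3+2^{-j-1}$.
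\item[(ii)] Suppose that $g^j=(0,0,-h)$ with $h\geq0$ and that $a_j=3-\eta_j$. Then $\dot g^j=(0,0,-r)$ with $\eta_j/2\leq r\leq2\eta_j$, and $a_{j+1}=3-\eta_{j+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:compare} with
\begin{equation}\label{eq:rest}
\hat y=y^*(a_j),\qquad\text{where }\ y^*(a):=\Bigl(\frac{a-2}2,\ \frac52,\ \frac{a-3}2\Bigr).
\end{equation}
Here $\hat v=0$, and $\hat y$ has distance at least $2^{-j-1}>\delta$ from the boundary of $Y$. This gives the first two claims. The third follows from
\[
a_{j+1}\geq3-\eta_{j+1}+1.4\,(2^{-j-1}-\delta)\geq3+2^{-j-1}.
\]

For (ii), take $\hat y=\bigl((1-\eta_j)/2,\,(5-\eta_j)/2,\,0\bigr)$, for which $\hat v=(0,0,-\eta_j)$. Lemma~\ref{lem:compare} gives the claim on $\dot g^j$, since $3\delta\leq\eta_j/2$. Then $(g^j_3,\dot g^j_3)\prec0$, so $y^j_3=0$.
\end{proof}

\subsection{One lap}

At the highest input, $a_j=17$, a wound oscillator runs through the five \emph{stages} of Table~\ref{tab:lap}. In each row we have $\hat v=(17,2,-3)-R\hat y$, and $\hat y$ is compatible with $(g,\hat v)$ for every $g$ in the stated region. The last two columns follow the path that starts at $(0,0,-19305)$ and moves with velocity exactly $\hat v$.

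\begin{table}[h]
\[
\begin{array}{|c|c|c|c|r|c|}
\hline
\text{stage}&\text{region}&\hat y&\hat v&\text{duration}&\text{endpoint}\\
\hline
1& g_1\geq0,\ g_2\geq0,\ g_3<0 &(8,8,0)&(1,2,13)&1485&(1485,2970,0)\\
2& g_1>0,\ g_2>0,\ g_3\geq0 &(8,8,10)&(-9,-8,3)&165&(0,1650,495)\\
3& g_1\leq0,\ g_2>0,\ g_3>0 &(0,8,10)&(-1,-16,-5)&99&(-99,66,0)\\
4& g_1<0,\ g_2>0,\ g_3=0 &(0,8,5)&(4,-11,0)&6&(-75,0,0)\\
5& g_1<0,\ g_2=0,\ g_3\leq0 &(0,2,0)&(15,0,-1)&5&(0,0,-5)\\
\hline
\end{array}
\]
\caption{One lap of an oscillator with input $17$.}\label{tab:lap}
\end{table}

Let $P:=(-50,850,245)/19305$. This is a point in the interior of stage 3 when the lap in the table is scaled to start at $(0,0,-1)$.

\begin{lemma}\label{lem:lap}
There is an absolute constant $\kappa>0$ such that the following hold for all sufficiently small $\delta$, as long as $a_j=17$.
\begin{itemize}
\item[(i)] Suppose that $g^j$ starts at $(0,0,-h)$ with $h>0$. Then it passes through stages $1,\dots,5$ in order and arrives at a point $(0,0,-h')$ with $h/5000\leq h'\leq h/3000$. The durations $T_1,\dots,T_5$ of the stages satisfy
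\[
\frac h{14}\leq T_1\leq \frac h{12},\qquad T_2\geq \frac h{120},\qquad T_5\leq2h',\qquad T_1+\dots+T_5\leq \frac h{10}.
\]
If $h=1$, then $g^j$ passes within $\kappa/2$ of $P$ during stage $3$.
\item[(ii)] Suppose that $g^j$ starts within $\kappa$ of $P$. Then it spends time at least $1/500$ in stage $3$ and then passes through stages $4$ and $5$. It arrives within total time $1/10$ at a point $(0,0,-h')$ with $0<h'\leq 1/3000$, and $T_5\leq 2h'$.
\item[(iii)] We have $y^j_3=0$ in stages $1$ and $5$, $\;y^j_3=10$ in stages $2$ and $3$, and $y^j_3\geq4$ in stage $4$.
\end{itemize}
\end{lemma}

We call the motion in (i) a \emph{lap of amplitude $h$}.

\begin{proof}
By Lemma~\ref{lem:compare}, in each region $\dot g^j$ is within $3\delta$ of the listed $\hat v$. Moreover, $\dot g_3^j$ is exactly $0$ in stage 4, and $\dot g_2^j$ is exactly $0$ in stage 5. For small $\delta$, the equalities and weak inequalities defining a region are therefore preserved. A stage can end only when one of its strict inequalities fails.

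In the table, exactly one strict inequality fails at the end of each stage. The coordinate concerned reaches $0$ with nonzero speed, and the endpoint lies in the next region.

Definition~\ref{def:cascade} is invariant under scaling space and time by a common factor, so in (i) we may assume that $h=19305$. By induction on the stage, the same coordinate ends each stage as in the table, and the durations and endpoints differ from the listed ones by $O(\delta)$. The listed values satisfy all the inequalities in (i) strictly.

The same argument started near $P$ gives errors $O(\kappa+\delta)$. We fix $\kappa$ small enough for (ii) and then take $\delta$ small in terms of $\kappa$. This proves (i) and (ii). Part (iii) follows from compatibility, except in stage 4, where Lemma~\ref{lem:compare} gives $|y_3^j-5|\leq\delta$.
\end{proof}

\subsection{Nesting the laps}

In the next statement, breakpoints are those of the function $(g^1,\dots,g^k)$.

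\begin{proposition}\label{prop:nest}
Let $1\leq j\leq k$. Suppose that at time $\theta_0$ we have $g^i=(0,0,-h_i)$ for all $i\geq j$, where
\begin{equation}\label{eq:ratio}
h_j>0\qquad\text{and}\qquad 0\leq h_{i+1}\leq h_i/20\quad\text{for } j\leq i<k.
\end{equation}
Suppose also that the cascade is defined and has $a_j=17$ on $[\theta_0,\theta_0+h_j/9)$. Then this interval contains a breakpoint $\theta^*$ of rank at least $k-j+1$ with $g^i(\theta^*)=0$ for all $i\geq j$. Moreover, $g^i=0$ for all $i>j$ during stages $3$ and $4$ of every lap of $g^j$ before $\theta^*$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lap}(i), the oscillator $g^j$ performs infinitely many laps. Their amplitudes $H_0=h_j,H_1,\dots$ satisfy $0<H_{m+1}\leq H_m/3000$. The total duration is at most $\sum_m H_m/10<h_j/9$. Let $\theta^*$ be the time at which the laps accumulate, so that $g^j(\theta^*)=0$.

We use downward induction on $j$. The beginning of each stage 2 is a breakpoint, because $\dot g^j_1$ changes sign there. This settles the case $j=k$.

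Now let $j<k$, and call $g^{j+1},\dots,g^k$ the \emph{followers}. We prove the following claim by induction on $m\geq0$.

\smallskip
\noindent\textbf{Claim.} Stage 2 of lap $m$ contains a breakpoint $\theta_m^*$ of rank at least $k-j$. All followers vanish from $\theta_m^*$ until the end of stage 4 of that lap.
\smallskip

If $m=0$, let $J$ be stage 1 of lap $0$. If $m\geq1$, let $J$ be the union of stage 5 of lap $m-1$ and stage 1 of lap $m$. By Lemma~\ref{lem:lap}(i), its length satisfies $H_m/14\leq|J|\leq3H_m$. At the beginning of $J$ the followers are at the points $(0,0,-h_i)$ if $m=0$. If $m\geq1$ they are at $0$, by the claim for $m-1$.

On $J$ we have $y_3^j=0$, so $a_{j+1}=3-\eta_{j+1}$. Hence Lemma~\ref{lem:regimes}(ii) applies to all followers in turn. At the end of $J$ they are at points $(0,0,-h_i')$, where $h_i'$ exceeds its value at the beginning of $J$ by an amount
\[
d_i\in\bigl[\,\eta_i|J|/2,\ 2\eta_i|J|\,\bigr].
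\]
We have $d_i>0$ and $d_{i+1}\leq d_i/25$. Thus the numbers $h_i'$ satisfy \eqref{eq:ratio} with $j+1$ in place of $j$. Furthermore,
\[
h'_{j+1}\leq H_m/20+6\eta_{j+1}H_m\leq H_m/14 .
\]

Stage 2 of lap $m$ begins at the end of $J$. During this stage $a_{j+1}=17$, and the stage lasts at least $H_m/120>h'_{j+1}/9$. The proposition for $j+1$ therefore yields a breakpoint $\theta_m^*$ of rank at least $k-j$ in this stage, at which all followers vanish.

From then until the end of stage 4 we have $y_3^j\geq4$, and so $a_{j+1}\geq8$. By Lemma~\ref{lem:regimes}(i), applied to the followers in turn, they all stay at $0$. This proves the claim.

The times $\theta_m^*$ increase strictly to $\theta^*$. Hence $\theta^*$ is a breakpoint of rank at least $k-j+1$. By continuity, the followers vanish at $\theta^*$.
\end{proof}

\subsection{Stability}

The hypothesis of Proposition~\ref{prop:nest} asks for many coordinates to be exactly zero. We now show that an open set of initial states leads to such a state.

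\begin{proposition}\label{prop:stable}
There is $\beta>0$ with the following property. Consider a $\delta$-cascade on $[\theta_0,\theta_0+1/2]$ with $|g^1(\theta_0)-P|\leq\kappa$ and $|g^j(\theta_0)|\leq\beta$ for all $j\geq2$. Then the cascade has a breakpoint of rank at least $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lap}(ii), $g^1$ is in stage 3 on $I:=[\theta_0,\theta_0+1/500)$. We first show that, for small $\beta$, all the other oscillators come to rest at $0$ during $I$. Constants implied by $O(\cdot)$ may depend on $k$.

Define
\[
a_2^*:=17,\qquad a_{j+1}^*:=3-\eta_{j+1}+\frac{14+\eta_{j+1}}{10}\cdot\frac{a_j^*-3}{2}.
\]
As in Lemma~\ref{lem:regimes}(i), we have $3+2^{-j}\leq a_j^*\leq17$. We show by induction on $j\geq2$ that, from some time $\theta_0+O(\beta)$ until the end of $I$,
\begin{equation}\label{eq:settled}
|a_j-a_j^*|\leq5\delta,\qquad a_j\geq3+2^{-j},\qquad g^j=0 .
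\end{equation}
The first two conditions hold for $j=2$, since $a_2=17$ on $I$. For $j>2$ they follow from \eqref{eq:settled} for $j-1$ and Lemma~\ref{lem:regimes}(i), because $1.41\,(5\delta/2+\delta)\leq5\delta$. All speeds are bounded, so $|g^j|=O(\beta)$ at the time from which these two conditions are guaranteed.

For the third condition, let $y^*:=y^*(a_j^*)$ be as in \eqref{eq:rest}. Its distance from the boundary of $Y$ is at least $\mu:=2^{-k-1}$. Consider
\[
\Phi:=\max_{y\in Y}\ (y-y^*)\cdot g^j ,
\]
which lies between $\mu|g^j|$ and $16|g^j|$. Compatibility gives $\dot\Phi=(y^j-y^*)\cdot\dot g^j$. Since $Ry^*=(a_j^*,2,-3)$, inequality \eqref{eq:cascade} yields
\[
\dot\Phi\leq-|y^j-y^*|^2+6\delta\,|y^j-y^*| .
\]
If $g^j\neq0$, then $y^j$ lies on the boundary of $Y$. In that case $|y^j-y^*|\geq\mu\geq12\delta$, and so $\dot\Phi\leq-\mu^2/2$. Hence $g^j$ reaches $0$ within time $O(\beta)$, and it stays there by Lemma~\ref{lem:regimes}(i). This proves \eqref{eq:settled}.

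Thus, for small $\beta$, the oscillators $g^2,\dots,g^k$ all vanish at some time in $I$. By Lemma~\ref{lem:regimes}(i), they remain at $0$ until $g^1$ finishes stage 4. During stage 5 they are wound up as in Lemma~\ref{lem:regimes}(ii).

At the end of stage 5 we therefore have $g^i=(0,0,-h_i)$ for all $i$. Here $h_1=h'>0$, and $\eta_iT_5/2\leq h_i\leq2\eta_iT_5$ for $i\geq2$. Since $T_5\leq2h'$, condition \eqref{eq:ratio} holds with $j=1$. Proposition~\ref{prop:nest} completes the proof.
\end{proof}

\section{The cascade as a Nash flow over time}\label{sec:network}

We realize each oscillator by three mutually crossing chords of a long directed path. A first phase builds queues on the path. After that, exit arcs to the sink open, and the gaps of the chords form a cascade.

\subsection{The network}

Let $N:=5k$ and define scale factors
\[
\sigma_1:=1,\qquad \sigma_j:=\frac{10\,\sigma_{j-1}}{14+\eta_j}\quad\text{for } j\geq2.
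\]
Put $b_0:=0$. For $j=1,\dots,k$ and $o:=5(j-1)$, put
\[
b_{o+1}:=b_{o+2}:=0,\qquad
b_{o+3}:=\begin{cases}17&\text{if } j=1,\\ b_o+(3-\eta_j)\sigma_j&\text{if } j\geq2,\end{cases}\qquad
b_{o+4}:=2\sigma_j,\qquad b_{o+5}:=-3\sigma_j .
\]
Then $0<\sigma_j\leq1$ and $-3\leq b_i\leq17$. For a small rational $\eps>0$, let
\[
c_i:=1-100\,i\,\eps,\qquad F_i:=c_i\,(1+\eps b_i)\qquad\text{for }0\leq i\leq N,\qquad\qquad c_{N+1}:=F_N/2 .
\]
If $\eps$ is small enough, then $1=c_0>c_1>\dots>c_{N+1}>0$ and $1=F_0>F_1>\dots>F_N>0$.

\begin{definition}\label{def:network}
The network $\NN_k(\eps)$ has nodes $0,1,\dots,N+1$, source $s=0$, sink $t=N+1$, inflow rate $1$, and the following arcs:
\begin{itemize}
\item \emph{path arcs} $(i-1,i)$ of capacity $c_i$, for $1\leq i\leq N+1$;
\item \emph{exits} $(i,t)$ of capacity $(F_i-F_{i+1})/2$, for $0\leq i<N$;
\item \emph{chords} $e^j_p:=(o+p-1,\ o+p+2)$ of capacity $\eps\sigma_j\alpha_p$, for $1\leq j\leq k$ and $p\in\{1,2,3\}$, where $o=5(j-1)$.
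\end{itemize}
Path arcs have transit time $1$. Every other arc $(v,w)$ has transit time $w-v+1/c_w-1/c_v$, except that $\eps$ is added to the transit time of $e^1_3$.
\end{definition}

This network is acyclic and has $5k+2$ nodes and $13k+2$ arcs. The arcs entering $t$ have total capacity $1/2$. We rescale the gaps of the chords by setting
\[
g^j_p:=\gamma_{e^j_p}/(\eps\sigma_j).
\]
We say that a time is \emph{loaded} if all path arcs have positive gap and all exits have nonnegative gap.

\begin{lemma}\label{lem:first}
For $0\leq\theta\leq1$ we have $\ell_i(\theta)=i+\theta/c_i$. At time $1$, every path arc has gap at least $100\eps$ and every exit has gap $0$. Moreover, $g^1(1)=(0,0,-1)$ and $g^j(1)=0$ for $j\geq2$.
\end{lemma}

\begin{proof}
At time $0$ we have $\ell_i=i$. The path arcs have gap $0$, and all other gaps are negative. So the thin flow uses only the path, and $\lambda_i=\max\{\lambda_{i-1},1/c_i\}=1/c_i$.

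Along this direction, an exit or chord $(v,w)$ has gap $(\theta-1)(1/c_w-1/c_v)$, minus $\eps$ in the case of $e^1_3$. This is negative for $\theta<1$, so Theorem~\ref{thm:known}(ii) gives the formula for $\ell$. At time $1$ the path arc $(i-1,i)$ has gap $1/c_i-1/c_{i-1}\geq100\eps$.
\end{proof}

\subsection{The dynamics of the chords}

\begin{lemma}\label{lem:realize}
Let $\delta>0$. For all sufficiently small $\eps$ the following hold.
\begin{itemize}
\item[(i)] On any interval of loaded times, $g^1,\dots,g^k$ are the oscillators of a $\delta$-cascade. This remains true if the transit times are changed arbitrarily and each capacity is changed by at most $\eps^2$.
\item[(ii)] In $\NN_k(\eps)$ every time in $[1,2]$ is loaded, and the exits have positive gap on $(1,2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants implied by $O(\cdot)$ depend only on $k$. Let $(x,\lambda)$ be a normalized thin flow at a loaded time. We apply Lemma~\ref{lem:sign} to each type of arc.

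The path arc entering $i$ carries $c_i\lambda_i$. This is at most $1$, so $\lambda_i\leq3/2$ for $i\leq N$. The arcs entering $t$ carry total flow $1$ and have total capacity $1/2$, so $\lambda_t\geq2$. Hence every arc entering $t$ satisfies $(\gamma_e,\dot\gamma_e)\succ0$ and carries $\nu_e\lambda_t$. It follows that $\lambda_t=2$ and that the exit $(i,t)$ carries $F_i-F_{i+1}$.

Say that a chord $(v,w)$ \emph{covers} the node $i$ if $v<i\leq w$. The flow leaving $\{0,\dots,i-1\}$ equals $1$, and the exits account for $1-F_i$ of it. Thus
\begin{equation}\label{eq:cut}
c_i\lambda_i=F_i-\sum_{e\text{ covers }i}x_e\qquad\text{for }1\leq i\leq N.
\end{equation}
Each chord carries $O(\eps)$, so $\lambda_i=1+O(\eps)$ for $i\leq N$.

For a chord $e=e^j_p=(v,w)$ define
\[
y^j_p:=\alpha_p\,\frac{x_e}{\nu_e\lambda_w}.
\]
By Lemma~\ref{lem:sign}, $y^j$ lies in $Y$ and is compatible with $(g^j,\dot g^j)$. Also $x_e=\eps\sigma_jy^j_p+O(\eps^2)$. So \eqref{eq:cut} becomes
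\begin{equation}\label{eq:linear}
\frac{\lambda_i-1}{\eps}=b_i-\sum_{e^j_p\text{ covers }i}\sigma_j\,y^j_p+O(\eps),
\end{equation}
and this also holds trivially for $i=0$.

With $o=5(j-1)$, the chords covering the nodes $o,\dots,o+5$ are as follows, where the first entry is empty for $j=1$:
\[
\begin{array}{c|c|c|c|c|c}
o&o+1&o+2&o+3&o+4&o+5\\ \hline
e^{j-1}_3&e^j_1&e^j_1,\,e^j_2&e^j_1,\,e^j_2,\,e^j_3&e^j_2,\,e^j_3&e^j_3
\end{array}
\]
Since $\dot g^j_p=(\lambda_{o+p+2}-\lambda_{o+p-1})/(\eps\sigma_j)$, we obtain, up to errors $O(\eps)$,
\begin{align*}
\dot g^j_1&=\frac{b_{o+3}-b_o+\sigma_{j-1}\,y^{j-1}_3}{\sigma_j}-y^j_1-y^j_2-y^j_3,\\
\dot g^j_2&=2+y^j_1-y^j_2-y^j_3,\\
\dot g^j_3&=-3+y^j_1+y^j_2-y^j_3 .
\end{align*}
The term $\sigma_{j-1}y_3^{j-1}$ is absent for $j=1$. By the choice of $b_{o+3}$ and $\sigma_j$, the fraction equals $a_j$. This proves \eqref{eq:cascade} for small $\eps$. The regularity of $g^j$ follows from Theorem~\ref{thm:known}.

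The computation does not involve the transit times. Changing the capacities by at most $\eps^2$ changes $\lambda_t$ and the flows on the exits by $O(\eps^2)$, so \eqref{eq:linear} remains valid. This proves (i).

For (ii), the sum in \eqref{eq:linear} lies in $[0,26]$, and $b_i$ lies in $[-3,17]$. Hence, at loaded times, the gap of a path arc not entering $t$ decreases at rate at most $50\eps$. The gaps of the arcs entering $t$ increase at rate at least $1/2$. Now (ii) follows from Lemma~\ref{lem:first} and Theorem~\ref{thm:known}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\delta$ as in Section~\ref{sec:cascade} and a rational $\eps$ as in Lemma~\ref{lem:realize}, and let $\NN_k:=\NN_k(\eps)$. Each $g^j$ is an affine function of $\ell$, so every breakpoint of $(g^1,\dots,g^k)$ is a breakpoint of $\ell$ of at least the same rank.

By Lemma~\ref{lem:realize}, we have a $\delta$-cascade on $[1,2]$. By Lemma~\ref{lem:first}, Proposition~\ref{prop:nest} applies at time $1$ with $j=1$, $h_1=1$ and $h_2=\dots=h_k=0$. It gives a breakpoint of rank at least $k$. Thus $\Pi(\NN_k)\geq\omega^k$ by \eqref{eq:rank}.

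We turn to perturbations. By Lemma~\ref{lem:lap}(i), there is a time $\theta_0\in(1,1.1)$ in stage 3 of the first lap of $g^1$ with $|g^1(\theta_0)-P|\leq\kappa/2$. By Proposition~\ref{prop:nest}, $g^j(\theta_0)=0$ for $j\geq2$. By Lemma~\ref{lem:realize}(ii), the gaps of all path arcs and exits are positive on the compact interval $[\theta_0,2]$.

Let $\NN$ be a sufficiently small perturbation of $\NN_k$, and define its functions $g^j$ from its own gaps. By Theorem~\ref{thm:known}(iv), all times in $[\theta_0,2]$ are loaded in $\NN$. For the same reason, $|g^1(\theta_0)-P|\leq\kappa$ and $|g^j(\theta_0)|\leq\beta$ for $j\geq2$. Lemma~\ref{lem:realize}(i) and Proposition~\ref{prop:stable} now give a breakpoint of rank at least $k$ in $\NN$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first statement combines Theorems~\ref{thm:lower} and~\ref{thm:upper}. For the second, Theorem~\ref{thm:upper} shows that only ordinals less than $\omega^\omega$ occur. Each such ordinal is less than some $\omega^k$, so it is the order type of an initial segment of the phases of $\NN_k$.
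\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Counting phases at finite precision}

The nesting is also visible quantitatively.

\begin{proposition}
For fixed $k$, the network $\NN_k$ has $\Omega\bigl((\log(1/\zeta))^k\bigr)$ phases of length at least $\zeta$ as $\zeta\to0$.
\end{proposition}

\begin{proof}
In the proof of Proposition~\ref{prop:nest} we have $H_m\geq5000^{-m}H_0$ and $h'_{j+1}\geq\eta_{j+1}H_m/28$. So each tuple $(m_1,\dots,m_k)$ of nested lap numbers determines its own lap of $g^k$. This lap has amplitude at least $C\cdot5000^{-(m_1+\dots+m_k)}$, where $C>0$ depends only on $k$.

Stage 2 of this lap begins at a breakpoint, and no gap vanishes in its interior. It is therefore the beginning of a phase, whose length is at least $1/120$ of the amplitude. Counting tuples gives the result.
\end{proof}

\subsection{The exact exponent}

The largest rank of a breakpoint in a network with at most $n$ nodes lies between $\lfloor (n-2)/5\rfloor$ and $n-2$. We have not determined the correct coefficient of $n$. Our construction spends five new nodes on each level, while Lemma~\ref{lem:forest} forces only one new forest arc per level.

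\subsection{Restricted classes of networks}

Our oscillators use three mutually crossing chords, and the sink is adjacent to every other node. It would be interesting to know whether the rank of breakpoints is bounded for planar networks.

\begin{thebibliography}{99}

\bibitem{AM} E. Asarin and O. Maler, \emph{Achilles and the tortoise climbing up the arithmetical hierarchy}, J. Comput. System Sci. \textbf{57} (1998), 389--398.

\bibitem{Bou} O. Bournez, \emph{Achilles and the tortoise climbing up the hyper-arithmetical hierarchy}, Theoret. Comput. Sci. \textbf{210} (1999), 21--71.

\bibitem{CCL} R. Cominetti, J. Correa and O. Larr\'e, \emph{Dynamic equilibria in fluid queueing networks}, Oper. Res. \textbf{63} (2015), 21--34.

\bibitem{CCO} R. Cominetti, J. Correa and N. Olver, \emph{Long-term behavior of dynamic equilibria in fluid queuing networks}, Oper. Res. \textbf{70} (2022), 516--526.

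\bibitem{Fil} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.

\bibitem{GH} L. Graf and T. Harks, \emph{A finite time combinatorial algorithm for instantaneous dynamic equilibrium flows}, arXiv:2007.07808.

\bibitem{KS} R. Koch and M. Skutella, \emph{Nash equilibria and the price of anarchy for flows over time}, Theory Comput. Syst. \textbf{49} (2011), 71--97.

\bibitem{MOY} L. Mocq, N. Olver and Y. Yang, \emph{Zeno behavior in Nash flows over time}, 2026, \url{https://nolver.net/zeno}.

\bibitem{OSV} N. Olver, L. Sering and L. Vargas Koch, \emph{Continuity, uniqueness, and long-term behavior of Nash flows over time}, Oper. Res. \textbf{74} (2026), 1748--1769; arXiv:2111.06877.

\bibitem{Vic} W. S. Vickrey, \emph{Congestion theory and transport investment}, Amer. Econ. Rev. \textbf{59} (1969), 251--260.

\end{thebibliography}

\end{document}
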